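\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Equations of diagonal type]{A short proof of a theorem on diophantine equations of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Ulas proved that the equation
\[ a(x^2-y^6)=b(z^6-w^6) \]
has infinitely many coprime polynomial solutions, and that its rational solutions are dense among the real ones. In this note we deduce both statements from one explicit recurrence and a change of variable in an integral. The proof uses no theorem on elliptic curves. A similar construction gives coprime polynomial solutions of $a(x^2-y^q)=b(z^r-w^s)$ for all even positive $q,r,s$ with $1/q+1/r+1/s=1/2$.
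\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Euler found parametric solutions of $x^4+y^4=z^4+w^4$, and Swinnerton-Dyer~\cite{SwD} showed that the rational points of this surface are dense in its real points. Elkies~\cite{Elk} obtained the same conclusion for $x^4+y^4+z^4=w^4$. For the sextic equation $x^2=y^6+z^6-w^6$, polynomial solutions go back to Rignaux (see Dickson~\cite{Dic}). Bremner and Ulas~\cite{BU} studied the more general equations
\begin{equation}\label{general}
a(x^p-y^q)=b(z^r-w^s),\qquad \frac1p+\frac1q+\frac1r+\frac1s=1,
\end{equation}
with non-zero integers $a,b$ and even positive exponents. Their main result \cite[Theorem 2.1]{BU} concerns $(p,q,r,s)=(2,6,6,6)$: there are infinitely many solutions in coprime polynomials, and the rational points are dense in the Euclidean topology.

Their proof starts from a pencil of cubic curves, which acquires a section after the substitution $t\mapsto t^3$. They pass to a Weierstrass model and obtain a point of infinite order from the classification of torsion on $Y^2=X^3+D$. They control its specializations with division polynomials and Silverman's theorem, and then apply a density theorem of Hurwitz in each fibre.

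The purpose of this note is to give a shorter, elementary proof. We take the pencil and its section from \cite{BU}, but need none of the later steps. In a suitable real coordinate, the tangent construction acts on every smooth cubic of the pencil by one and the same map of a circle, and this map doubles lengths. As $t$ runs through an interval, the section sweeps out an arc, and sufficiently many doublings stretch this arc over the whole circle. A rational value of $t$ is chosen only afterwards. We therefore never have to decide whether a point has infinite order.

The ingredients are classical. The tangent formula for a diagonal cubic was known to Cauchy and Desboves \cite[Chapter XXI]{Dic}. The map of the circle is the real part of a Latt\`es map (see Milnor~\cite{Mil}), and the length is an elliptic integral. Its value on a section is a Betti coordinate, whose variation is used in \cite[Appendix I]{ACZ} to prove density of real torsion values. Among proofs of density of rational points, the closest in method are those of Logan, McKinnon and van Luijk~\cite{LML}, who use self-maps preserving the fibres of a quartic surface, and Gvirtz-Chen~\cite{Gv}, who makes a family constant by a base change. These proofs rely on Mazur's torsion theorem or on Silverman's specialization theorem.

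Section~\ref{sec2} contains the complete proof of the theorem of Bremner and Ulas. In Section~\ref{sec3}, which is a supplement, we extend the construction of polynomial solutions to all equations (\ref{general}) with $p=2$ and $q,r,s$ even. This recovers \cite[Theorems 3.2 and 4.1]{BU}. It also gives coprime solutions for $(2,6,4,12)$ and $(2,12,4,6)$, the cases left open in \cite[Remark 4.2]{BU}.

\section{The equation $a(x^2-y^6)=b(z^6-w^6)$}\label{sec2}

Let $S$ be the surface given by
\begin{equation}\label{eq2666}
a(x^2-y^6)=b(z^6-w^6)
\end{equation}
in projective space with weights $(3,1,1,1)$. It is a double plane branched along a smooth sextic, so it is smooth and irreducible. Thus $S(\R)$ is a two-dimensional manifold, in which finitely many algebraic curves form a nowhere dense set.

Put
\[ g(u)=-\frac{u+2}{2u+1},\qquad h(u)=\frac{1-u}{2u+1},\qquad f(u)=u\,g(u)^3. \]
The identity $(2u+1)^3-u(u+2)^3=(u+1)(1-u)^3$ and a differentiation give
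\begin{equation}\label{ident}
f(u)+1=(u+1)h(u)^3,\qquad f'(u)=-2g(u)^2h(u)^2.
\end{equation}
We regard $f$ as a continuous map of the circle $\R\cup\{\infty\}$ to itself, and write $f^n$ for its $n$-th iterate.

\begin{lem}\label{lem1}
If $J\subset\R$ is an interval of positive length, then $f^n(J)=\R\cup\{\infty\}$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
The positive function $\rho(u)=|u(u+1)|^{-2/3}$ has a finite integral $L$ over $\R$. Hence
\[ \theta(u)=\int_0^u\rho(v)\,dv \pmod L \]
is a homeomorphism from $\R\cup\{\infty\}$ onto $\R/L\Z$. By (\ref{ident}), with finitely many exceptions $u$ we have
\[ \rho(f(u))f'(u)=\frac{\rho(u)}{g(u)^2h(u)^2}\,f'(u)=-2\rho(u). \]
So the continuous map $\theta\circ f+2\theta$ has derivative zero outside a finite set, and is constant. The constant is $0$ because $f(0)=0$. It follows that $\theta\circ f^n=(-2)^n\theta$. If the arc $\theta(J)$ has length $\delta$, then $\theta(f^n(J))$ is the whole circle as soon as $2^n\delta>L$.
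\end{proof}

\begin{thm}[Bremner and Ulas]\label{thm1}
For any non-zero integers $a,b$, the set $S(\Q)$ is dense in $S(\R)$ for the Euclidean topology. Furthermore, $(\ref{eq2666})$ has infinitely many solutions $x,y,z,w\in\Z[t]$ with $\gcd(x,y,z,w)=1$, and these parametrize infinitely many distinct curves on $S$.
\end{thm}

\begin{proof}
We work in the chart $w=1$, and write
\[ A(t)=\frac{at^6-b}{at^6+b},\qquad B(t)=\frac{2at^3}{at^6+b}. \]
Following \cite{BU} up to signs, substitute $x=t^3(z^3+1)-y^3$. This gives
\begin{equation}\label{factor}
a(x^2-y^6)-b(z^6-1)=(at^6+b)(z^3+1)(Az^3+1-By^3).
\end{equation}
Let $\mathcal{T}$ be the set of real $t$ with $t(a^2t^{12}-b^2)\neq0$. For $(t,u)\in\mathcal{T}\times\R$ the system
\begin{equation}\label{system}
Az^3=u,\qquad By^3=u+1,\qquad x=t^3(z^3+1)-y^3
\end{equation}
has exactly one real solution. By (\ref{factor}), setting $\Phi(t,u)=(x,y,z,1)$ defines a continuous map $\Phi:\mathcal{T}\times\R\to S(\R)$.

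The image of $\Phi$ is dense. Indeed, given $(x,y,z,1)\in S(\R)$ with $z\neq-1$, the last equation of (\ref{system}) determines a real $t$. If $t\in\mathcal{T}$, then (\ref{factor}) shows that the point is $\Phi(t,Az^3)$. Thus every point missed by $\Phi$ lies on one of the finitely many curves $w=0$, $z=-w$, and $x+y^3=t^3(z^3+w^3)$ with $t\in\R\setminus\mathcal{T}$.

Now define elements of $\Q(t)$ by $(u_0,y_0,z_0)=(A,t,1)$ and
\begin{equation}\label{rec}
u_{n+1}=f(u_n),\qquad y_{n+1}=h(u_n)y_n,\qquad z_{n+1}=g(u_n)z_n.
\end{equation}
No denominator vanishes identically, since $u_n=f^n\circ A$ is non-constant. We have
\[ Az_n^3=u_n,\qquad By_n^3=u_n+1. \]
This is clear for $n=0$, and follows for all $n$ by induction, using the definition of $f$ and (\ref{ident}). With $x_n=t^3(z_n^3+1)-y_n^3$ we obtain solutions $P_n=(x_n,y_n,z_n,1)$ of (\ref{eq2666}) over $\Q(t)$. If $t\in\mathcal{T}$ and $u_n(t)\neq\infty$, the last display shows that $P_n$ has no pole at $t$ and that
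\[ P_n(t)=\Phi(t,u_n(t)). \]

Let $\Omega$ be a non-empty open subset of $S(\R)$. Then $\Phi^{-1}(\Omega)$ is open and non-empty, so it contains a product $I\times K$ of non-empty open intervals. Apply Lemma~\ref{lem1} to the interval $J=A(I)$. For large $n$ we get $u_n(I)=f^n(J)\supset K$. The open set $\{t\in I:\ u_n(t)\in K\}$ is therefore non-empty, and contains a rational number $t$. For this $t$, the point $P_n(t)$ is rational and lies in $\Omega$. This proves density.

In fact we have shown that the real points of the curves parametrized by the $P_n$ are dense in $S(\R)$. So infinitely many of these curves are distinct. Finally, since $\Z[t]$ has unique factorization, we can write $(y_n:z_n:1)=(y:z:w)$ with $y,z,w\in\Z[t]$ and $\gcd(y,z,w)=1$. Then
\[ x=w^3x_n=t^3(z^3+w^3)-y^3 \]
also lies in $\Z[t]$, and $(x,y,z,w)$ is a coprime solution of (\ref{eq2666}) parametrizing the same curve as $P_n$.
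\end{proof}

\begin{rem}
{\rm Up to signs, the first step of (\ref{rec}) gives
\[ (x,y,z,w)=\bigl(2bt^3(27a^2t^{12}+5b^2),\ 2bt,\ 3at^6+b,\ 3at^6-b\bigr), \]
which is the solution displayed in \cite{BU}. The proof also gives slightly more than density: each non-empty open subset of $S(\R)$ contains a rational value of $P_n$ for {\it every} sufficiently large $n$.}
\end{rem}

\section{The equation $a(x^2-y^{2k})=b(z^{2l}-w^{2m})$ with $\frac1k+\frac1l+\frac1m=1$}\label{sec3}

Here $(k,l,m)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. We need an analogue of the first identity in (\ref{ident}) for each triple. The identities below are classical multiplication formulae; for the quartic one, given by Desboves, see \cite[Chapter XXII]{Dic}.

\begin{lem}\label{lem2}
For arbitrarily large $d$ there are forms $F,G,H\in\Z[U,V]$ such that
\begin{equation}\label{forms}
(U+V)F^k=UG^l+VH^m,
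\end{equation}
where the three terms have degree $d$ and no common zero in $\mathbb{P}^1(\C)$.
\end{lem}

\begin{proof}
Substituting $(UG^l,VH^m)$ for $(U,V)$ in such an identity gives another one, of degree $d^2$. Its terms again have no common zero, because $UG^l$ and $VH^m$ have none. Moreover, every permutation of $U$, $V$, $-U-V$ is induced by an invertible linear substitution over $\Z$. It is therefore enough to find one identity with $d>1$ for one ordering of each triple.

For $(3,3,3)$ take $F=V-U$, $G=-U-2V$, $H=2U+V$.

For $(2,4,4)$ take
\[ F=4(U+V)^4-3(U-V)^4,\quad G=4U^2-3(U+V)^2,\quad H=4V^2-3(U+V)^2. \]
Here (\ref{forms}) is checked by expansion. A common zero of $UG$ and $VH$ would satisfy $UV(U^2-V^2)=0$, and neither $G$ nor $H$ vanishes at these four points.

For $(2,3,6)$ we use the following standard properties of division polynomials \cite[Section 3.2]{Was}. On the curve $Y^2=X^3+V$, with $V\neq0$, multiplication by $5$ is
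\[ (X,Y)\mapsto(\varphi/\psi^2,\ Y\omega/\psi^3),\qquad \varphi,\psi,\omega\in\Z[X,V]. \]
If $X,V$ have weights $1,3$, then $\varphi,\psi,\omega$ are homogeneous of weights $25,12,36$. Also $\varphi(X,0)=X^{25}$, and $\varphi,\psi$ have no common zero with $V\neq0$. In view of the weights, we may put $U=X^3$ and write $\varphi=XG(U,V)$, $\psi=H(U,V)$, $\omega=F(U,V)$. The equation of the curve, applied to the image point, becomes (\ref{forms}) with $d=25$. The stated properties of $\varphi$ and $\psi$ exclude a common zero.
\end{proof}

\begin{thm}\label{thm2}
Let $a,b$ be non-zero integers, and let $k,l,m$ be positive integers with $1/k+1/l+1/m=1$. The equation
\[ a(x^2-y^{2k})=b(z^{2l}-w^{2m}) \]
has solutions in $\Z[t]$, with $\gcd(z,w)=1$, which parametrize infinitely many distinct curves on the corresponding surface. In particular, the rational points of this surface are Zariski dense.
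\end{thm}

\begin{proof}
Evaluate the forms of Lemma~\ref{lem2} at $U=at^{2k}-b$, $V=at^{2k}+b$, and denote the results by $F(t),G(t),H(t)$. Since $U$ and $V$ never vanish together, $G(t)$ and $H(t)$ have no common complex root. Setting $t=0$ in (\ref{forms}) gives $G(0)^l=H(0)^m\neq0$. As $k$ divides the least common multiple of $l$ and $m$, this integer equals $e^k$ for some $e\in\Z$. Put
\[ y=\frac{tF(t)}{e},\qquad z=\frac{G(t)}{G(0)},\qquad w=\frac{H(t)}{H(0)},\qquad x=t^k(z^l+w^m)-y^k. \]
Then, by (\ref{forms}),
\[ a(x^2-y^{2k})-b(z^{2l}-w^{2m})=(z^l+w^m)(Uz^l+Vw^m-2at^ky^k)=0. \]

On the curve so obtained, the function $\tau=(x+y^k)/(z^l+w^m)$ equals $t^k$. The function $z^l/w^m=G^l/H^m$ has degree $d-1$ in $U/V$, and hence degree $2(d-1)$ in $\tau$. Different values of $d$ therefore give different curves. Each of them has infinitely many rational points and the surface is irreducible, so Zariski density follows.

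The constant terms of $x,y,z,w$ are $0,0,1,1$. After replacing $t$ by $Mt$ for a suitable positive integer $M$, all four polynomials lie in $\Z[t]$. The polynomials $z,w$ have constant term $1$ and no common root, so they are coprime in $\Z[t]$.
\end{proof}

\begin{rem}
{\rm A related question for integers is treated by Achenjang, Arango-Pi\~neros and Vemulapalli~\cite{AAV}. For a single ternary diagonal equation with exponents $k,l,m$ as above, they describe the rational points which come from primitive integer solutions. Their results are not used here.}
\end{rem}

\end{document}
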